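\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath}
\begin{document}

\begin{center}
X-RAY DIFFRACTION FROM FRIEDEL OSCILLATIONS\\
AT FINITE IMPURITY CONCENTRATION
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\parskip 6pt \vskip .2in

\begin{quote}
{\small {\bf Abstract.}
We give a non-perturbative theory of the asymmetries of the $2k_F$ satellite
reflections in doped charge density wave systems. For impurities of odd
charge, the profile asymmetry is exactly proportional to the Fourier transform
of the mean wave around one impurity, whatever the concentration, pinning
strength and temperature. We calculate this wave exactly for a chain with a
rigid Peierls gap and a finite density of impurities of arbitrary strength.
For strongly pinned chains we obtain the whole line shape and a direct measure
of the Friedel phase shift. An asymmetric profile can occur without Friedel
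oscillations. Their signature is a plateau in the wings of the asymmetry.}
\end{quote}

\vskip .2in \textbf{1. INTRODUCTION} \vskip .1in

An impurity in a quasi-one-dimensional (1D) conductor pins the charge density
wave (CDW) and surrounds itself with a Friedel oscillation (FO). X-rays see
these effects through two asymmetries [1]. The $+2k_F$ and $-2k_F$ satellites
differ in intensity (intensity asymmetry, IA), and each of them is skewed
(profile asymmetry, PA). Rouzi\`ere \textit{et al.} [2] found both in V-doped
blue bronze. They took the PA as evidence for FOs because it resembles the
scattering by a single oscillation decaying as $1/|x|$. The analysis was later
refined with a damping factor $e^{-|x|/\xi}$ and the estimate
$\xi^{-1}\simeq n+\xi_0^{-1}$, where $n$ is the impurity density along a chain
and $\xi_0$ the electronic coherence length [3]. It was then extended to other
dopings and supported by exact calculations on pinning models [4]. In the
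crystal of refs.~[2,3], however, $1/n=27$~\AA\ and $\xi_0=13$~\AA. The
oscillations overlap and the electrons are scattered repeatedly, so a
one-impurity description needs a justification.

The coexistence of a FO and a rigid CDW was worked out for one impurity by
T\"utt\H{o} and Zawadowski [5]. For many impurities, Rosso and Giamarchi [6]
obtained the IA by a variational treatment of the phase Hamiltonian. Their
Gaussian model contains no FOs, and they noted that its symmetry
$\varphi\to-\varphi$ excludes a PA. The IA has since been used as a
diagnostic of pinning [7]. To our knowledge, no calculation of the asymmetries
has included both the FOs and the multiple scattering between impurities.

Here we obtain three results, each exact in $n$ within the model of section 2.
\begin{itemize}
\item[(i)] The intensity is the square of a dressed one-impurity amplitude
plus a background. For an integer impurity charge $Z$ the background is
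symmetric, even for interacting and coupled chains. For odd $Z$ the PA can
therefore be inverted to give the mean wave around an impurity,
eq.~(\ref{inv}).
\item[(ii)] For electrons in a rigid Peierls gap, this wave is obtained at any
reflection coefficient, phase shift and temperature, eq.~(\ref{main}). Without
a gap its damping rate is $n(1-t^2)$, where $t$ is the complex transmission
amplitude of one impurity.
\item[(iii)] For independent, strongly pinned chains the background is
symmetric for any $Z$. The phase of the mean wave equals the Friedel phase
shift at all distances, and the full profile is given by eq.~(\ref{strong}).
\end{itemize}

\vskip .2in \textbf{2. MODEL} \vskip .1in

We consider parallel chains with one spin-degenerate band each, and set
$\hbar=v_F=k_B=1$. Point impurities occupy Poisson positions $x_j$ of density
$n\ll k_F$. As usual for an incommensurate wave [8], the phases
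$\alpha_j=2k_Fx_j$ (mod $2\pi$) are treated as independent uniform variables,
independent of the $x_j$. A bar denotes the average over this ensemble. A
symmetric impurity has the transmission and reflection amplitudes
\begin{equation}
t=\sqrt{1-\rho^2}\,e^{i\eta},\qquad r=i\rho\,e^{i\eta},\qquad -1\le\rho\le1 .
\end{equation}
By the Friedel sum rule [9] it attracts $Z=2\eta/\pi$ electrons, with $Z=-1$
for V$^{5+}$ on a Mo$^{6+}$ site. Since the impurities are screened, $k_F$ is
the Fermi wave vector of the \emph{undoped} chain. The right- and left-moving
fields obey
\begin{equation}\label{match}
\begin{split}
\psi_R(x_j^+)&=t\,\psi_R(x_j^-)+re^{-i\alpha_j}\psi_L(x_j^+),\\
\psi_L(x_j^-)&=t\,\psi_L(x_j^+)+re^{i\alpha_j}\psi_R(x_j^-).
\end{split}
\end{equation}
Between impurities the dispersion is linear. The electrons may interact
through their densities, and they couple to the Peierls field through
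$-(\Delta\psi_R^\dagger\psi_L+{\rm h.c.})$. This field may be fixed and real,
or dynamical with an energy invariant under $\Delta\to\Delta^*$ and
$x\to-x$. The chains may be coupled by these interactions, but not by
tunnelling. The envelope of the $2k_F$ wave in a given sample is the thermal
average $A(x)=\langle\psi_L^\dagger\psi_R\rangle$, taken for one spin.

We shall also use the phase description, in which
$A=\langle e^{i\varphi}\rangle$ and each chain has the energy
\begin{equation}\label{phase}
\mathcal H=\frac C2\int(\partial_x\chi)^2dx
-U\sum_j\cos[\alpha_j+\varphi(x_j)],\qquad \varphi=\chi+2\eta N(x).
\end{equation}
Here $\chi$ is continuous and $N(x)$ counts the impurities to the left of $x$,
an impurity at $x$ counting for one half. Interchain terms
$\cos(\varphi-\varphi')$ may be added. This is the Hamiltonian of ref.~[2]
with a point-like forward potential $V=-2\pi\eta C\delta(x)$. Chain ends are
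free in (\ref{phase}), and reflecting with random phases for the electrons.

The lattice displacement is in quadrature with the charge,
$u\propto{\rm Im}[A(x)e^{2ik_Fx}]$. Each impurity adds to it a fixed, odd
pattern in a core of size $d$. As in ref.~[1], we expand the scattered
amplitude to first order in $u$ and in the form factor difference $\delta f$
between impurity and host. At the distance $\pm(2k_F+k)$ from a Bragg
reflection, with $|k|\ll k_F,\,1/d$, the intensity per unit length is
\begin{equation}\label{int}
I_\pm(k)=\frac1L\,\overline{\big|b_\pm\zeta(k)\pm c\hat A(k)\big|^2},
\qquad b_\pm=\delta f\pm b_0,
\end{equation}
where $\hat A(k)=\int A(x)e^{-ikx}dx$ and
$\zeta(k)=\sum_je^{-i\alpha_j-ikx_j}$. The constant $c$ is real because of the
quadrature, and the core amplitude $b_0$ is real because the core pattern is
odd. The slow variation of these structure factors is supposed to be divided
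out. For coupled chains, $L$ is the total chain length and the sums include
the transverse phase factors. We take these to be $\pm1$, as they are in scans
along $b^*$ through the blue bronze satellites.

Since $\overline{|\zeta|^2}=nL$, the projection of $\hat A$ on $\zeta$ has the
coefficient
\begin{equation}\label{hdef}
H(k)=\frac{\overline{\hat A\zeta^*}}{nL}
\;\mathop{\longrightarrow}_{L\to\infty}\;\int h(x)e^{-ikx}dx,
\qquad h(x)=\overline{e^{i\alpha_0}A(x)} .
\end{equation}
In the last average one impurity, of phase $\alpha_0$, is held at the origin
while the others remain Poisson distributed. Thus $h$ is the mean wave around
an impurity in the presence of all the others (summed over the chains if they
are coupled). The mirror $x\to-x$, $\alpha_j\to-\alpha_j$ changes $A(x)$ into
$A(-x)^*$. Hence $h(-x)=h(x)^*$ and $H$ is real. As $\hat A-H\zeta$ is
uncorrelated with $\zeta$, eq.~(\ref{int}) becomes
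\begin{equation}\label{dec}
I_\pm(k)=n\,[b_\pm\pm cH(k)]^2+c^2B(k),\qquad
B(k)=\frac1L\,\overline{|\hat A-H\zeta|^2}\ge0 .
\end{equation}
The background $B$ is common to both satellites, so that the IA is
\begin{equation}\label{IA}
I_+(k)-I_-(k)=4n\,\delta f\,[b_0+cH(k)] .
\end{equation}
This is the holographic relation of ref.~[1]. Thermal and quantum fluctuations
of the displacement about its mean are uncorrelated with $\zeta$. They only
add to $B$, and the symmetry arguments below apply to them as well.

\vskip .2in \textbf{3. RESULTS AND DISCUSSION} \vskip .1in

Let us begin with result (i). For integer $Z$ one has $e^{2i\eta}=(-1)^Z$, so
that $t^*=(-1)^Zt$ and $r^*=-(-1)^Zr$. We combine charge conjugation with a
change of sign at each impurity:
\begin{equation}\label{C}
\psi_R\to(-1)^{ZN(x)}\psi_R^\dagger,\qquad
\psi_L\to-(-1)^{ZN(x)}\psi_L^\dagger,\qquad \Delta\to\Delta^* .
\end{equation}
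Between impurities the sign factor drops out of the Hamiltonian, because there
is no interchain tunnelling. The smooth part of the density changes sign and
$\psi_L^\dagger\psi_R$ goes into its adjoint, so every term of the model is
invariant. Taking the adjoint of (\ref{match}), one finds that the new fields
obey the same conditions with $\alpha_j$ replaced by $2\eta-\alpha_j$. The
sample with phases $2\eta-\alpha_j$ therefore has the envelope $A^*(x)$.

The same is true of (\ref{phase}), with the transformation $\chi\to-\chi$.
Indeed $4\eta$ is a multiple of $2\pi$. Modulo $2\pi$, the transformation thus
reverses both $\varphi(x)$ between impurities and $\alpha_j+\varphi(x_j)$.

The two samples have the same probability, and their amplitudes are related by
$\hat A(k)\to\hat A(-k)^*$ and $\zeta(k)\to(-1)^Z\zeta(-k)^*$. Inserting this
in (\ref{hdef}) and (\ref{dec}) gives
\begin{equation}\label{sym}
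H(-k)=(-1)^ZH(k),\qquad B(-k)=B(k).
\end{equation}
For even $Z$ the profile is symmetric. For odd $Z$,
\begin{equation}\label{inv}
I_\pm(k)-I_\pm(-k)=\pm4n\,c\,b_\pm H(k),\qquad
h(x)=\frac i\pi\int_0^\infty H(k)\sin kx\,dk .
\end{equation}
These relations hold for any pinning strength, concentration and temperature,
and include the self-consistent deformation of the CDW. Folding a single
satellite about the $2k_F$ of the undoped crystal removes the background and
leaves the sine transform of $h$. The PA is seen to be an interference with
the local amplitude $b_\pm$. A point-like phase jump of $\pi$ gives no PA by
itself, whatever the decay of the wave around it.

Let us now calculate $H(k)$, which is result (ii). We take non-interacting
electrons at $T>0$ in a constant field $\Delta\ge0$, which may represent the
mean field of the neighbouring chains. This is the setting of ref.~[5], but
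with a finite density of impurities. We use moments of reflection amplitudes,
a method that goes back to Berezinskii and has been applied to Peierls chains
with Gaussian disorder [10].

Fix a Matsubara frequency $\omega>0$. Write $\psi_R/\psi_L=iz(x)$ for the
solution of the Dirac equation at energy $i\omega$ that decays to the left,
and $\psi_L/\psi_R=iw(x)$ for the one that decays to the right. These are the
reflection amplitudes of the two half-chains, and $|z|,|w|\le1$. The jump
condition on the Green function gives $G_{RL}(x,x)=z/(1+zw)$ and
$G_{LR}(x,x)=w/(1+zw)$. Since $G(-i\omega)=G(i\omega)^\dagger$,
\begin{equation}\label{A}
A(x)=T\sum_{\omega>0}e^{-2\omega d}
\left[\frac z{1+zw}+\Big(\frac w{1+zw}\Big)^{\!*}\,\right],
\end{equation}
where the exponential is the band cut-off. The Dirac equation and
(\ref{match}) give, respectively between impurities and across one of them,
\begin{equation}\label{ric}
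z'=-2\omega z+\Delta(1-z^2),\qquad
z\to e^{i(\eta-\alpha)}\frac{\rho+v}{1+\rho v},\quad v=e^{i(\eta+\alpha)}z .
\end{equation}
The amplitude $z(x)$ depends only on the impurities to the left of $x$, and
$w(x)$ only on those to the right. They are therefore independent. By the
mirror symmetry they have the same moments $z_m=\overline{z^m}$, with $z_0=1$.

The moments decay with $m$. Between impurities, $D=1-|z|^2$ obeys
$D'\ge4\omega-(4\omega+2\Delta)D$. At a distance $y$ from the last impurity,
$D$ thus exceeds a positive constant times $1-e^{-(4\omega+2\Delta)y}$. As $y$
is exponentially distributed, $\overline{|z|^m}=O(1/m)$. The same bound holds
at each $x>0$ when an impurity is held at the origin. We may therefore average
the geometric series for $1/(1+zw)$ term by term.

Define real coefficients $a_{ml}$ by
\begin{equation}
\Big(\frac{\rho+v}{1+\rho v}\Big)^m=\sum_{l\ge0}a_{ml}v^l .
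\end{equation}
Cauchy's estimate gives $|a_{ml}|\le1$, and $a_{10}=\rho$, $a_{11}=1-\rho^2$.
Across an impurity,
\begin{equation}\label{jump}
z^m\to\sum_{l\ge0}a_{ml}\,e^{i(m+l)\eta}\,e^{i(l-m)\alpha}z^l .
\end{equation}
Only the term $l=m$ survives the average over $\alpha$. However strong the
impurity, it just multiplies the $m$th moment by $a_{mm}e^{2im\eta}$.

Let $y_m(x)=\overline{F\,z(x)^m}$ for $x>0$, where $F$ is a bounded function
of the impurities at $x_j\le0$. An interval $dx$ contains a new impurity with
probability $n\,dx$, so (\ref{ric}) and (\ref{jump}) give the closed equations
\begin{equation}\label{mom}
\frac{y_m'}m=\Delta(y_{m-1}-y_{m+1})-\varepsilon_my_m,\qquad
\varepsilon_m=2\omega+\frac nm\big(1-a_{mm}e^{2im\eta}\big).
\end{equation}
We introduce the tridiagonal matrix $J(k)$, with indices $m\ge1$:
\begin{equation}
J_{mm}=\varepsilon_m+ik/m,\qquad J_{m,m+1}=-J_{m+1,m}=\Delta .
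\end{equation}
It is bounded on square-summable sequences, and its Hermitian part is at least
$2\omega$. It is therefore invertible, with $\|J^{-1}\|\le1/2\omega$. The
finite truncations of $J$ obey the same bound, so their inverses converge
strongly to $J^{-1}$. Taking $F=1$ in the stationary ensemble, we find
\begin{equation}\label{zm}
z_m=\Delta\,[J(0)^{-1}]_{m1},\qquad
z_1=\cfrac{\Delta}{\varepsilon_1+\cfrac{\Delta^2}{\varepsilon_2+
\cfrac{\Delta^2}{\varepsilon_3+\cdots}}}\;.
\end{equation}

Next we hold an impurity at the origin and take $F=e^{i\sigma\alpha_0}$, with
$\sigma=\pm1$. The corresponding moments $y_m^\sigma$ have $y_0^\sigma=0$, and
(\ref{jump}) gives their initial values,
\begin{equation}
y^\sigma_m(0^+)=a_{m,m-\sigma}\,e^{i(2m-\sigma)\eta}\,z_{m-\sigma}.
\end{equation}
Multiplying (\ref{mom}) by $y_m^*$ and summing over $m$ shows that
$(\sum_m|y_m|^2/m)'\le-4\omega\|y\|^2$, where $\|y\|^2=\sum_m|y_m|^2$. The
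boundary term in this sum vanishes because $y_m=O(1/m)$. It follows that
$\int_0^\infty e^{2\omega x}\|y\|^2dx$ is finite, so $\|y\|$ is integrable.
The transforms $Y_m=\int_0^\infty y_me^{-ikx}dx$ then solve
$[J(k)Y]_m=y_m(0^+)/m$.

For $x>0$, the amplitude $w(x)$ is independent of $z(x)$ and $\alpha_0$.
Expanding the bracket in (\ref{A}), we find that it contributes to $h(x)$ the
amount
\[
\sum_{m\ge1}(-1)^{m-1}z_{m-1}\,y_m^+(x)
+\Big[\sum_{m\ge1}(-1)^mz_{m+1}\,y_m^-(x)\Big]^* .
\]
Since $H=2\,{\rm Re}\int_0^\infty h\,e^{-ikx}dx$, we arrive at
\begin{multline}\label{main}
H(k)=2T\,{\rm Re}\sum_{\omega>0}e^{-2\omega d}\sum_{\sigma=\pm1}\sigma
\sum_{m,l\ge1}(-1)^{m-1}z_{m-\sigma}\,[J(\sigma k)^{-1}]_{ml}\\
\times\frac{a_{l,l-\sigma}}l\,e^{i(2l-\sigma)\eta}\,z_{l-\sigma}.
\end{multline}
The double sum is a matrix element between two square-summable vectors.
Eq.~(\ref{main}) contains all orders of multiple scattering. It gives the IA
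for any $Z$ through (\ref{IA}), and the PA for odd $Z$ through (\ref{inv}).

Without a gap, $z_m=0$ for $m\ge1$ and only the term $\sigma=m=l=1$ remains.
Then, for $x>0$,
\begin{equation}\label{metal}
h(x)=\rho\,e^{i\eta}\,\frac{T\,e^{-\gamma x}}{2\sinh[2\pi T(x+d)]},\qquad
\gamma=n(1-t^2).
\end{equation}
Only the direct round trip to the impurity survives the average, as does the
direct ray in the mean transmission amplitude of a random stack [11]. For
$Z=\pm1$ the rate $\gamma=n(2-\rho^2)$ is real, and the limit $d\to0$ gives
\begin{equation}\label{step}
H(k)=\frac{Z\rho}{2\pi}\,{\rm Im}\,
\Psi\Big(\frac12+\frac{\gamma+ik}{4\pi T}\Big)
\;\mathop{\longrightarrow}_{T\to0}\;\frac{Z\rho}{2\pi}\arctan\frac k\gamma ,
\end{equation}
where $\Psi$ is the digamma function. The impurity term $n$ in the estimate of
ref.~[3] is thus exact for opaque impurities, and too small by up to a factor
of two for transparent ones.

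The step (\ref{step}) ends in a plateau, and this plateau survives the opening
of the gap. To see it, expand $J^{-1}$ about its diagonal part for
$\omega\gg\Delta$. The vector $(z_m)_{m\ge1}$ is of order $\Delta/\omega$, and
the terms of first order in $\Delta$ vanish in (\ref{main}). The contribution
of each frequency therefore differs from its value at $\Delta=0$ by
$O(\Delta^2/\omega^3)$, uniformly in $k$. This difference is summable, and for
each $\omega$ it tends to zero at large $k$, being the transform of an
integrable function. Hence, for $Z=\pm1$ and $d\to0$,
\begin{equation}\label{plateau}
H(k)\to\pm Z\rho/4\qquad(k\to\pm\infty),
\end{equation}
for all $\Delta$, $n$ and $T$. The height of the plateau depends only on the
reflection amplitude of one impurity.

We turn to result (iii), which concerns independent chains with $\rho=1$, or
with $U=\infty$ in (\ref{phase}). The impurities cut each chain into segments
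of lengths $\ell_j=x_{j+1}-x_j$. Interactions and a self-consistent Peierls
field are allowed, provided that they do not couple different segments and are
invariant under a uniform shift of the CDW phase. At the ends of segment $j$
the phase is fixed to $\eta-\alpha_j$ and $-\eta-\alpha_{j+1}$. The mismatches
$\theta_j=\alpha_j-\alpha_{j+1}-2\eta$, reduced to $(-\pi,\pi)$, are uniform
and independent of each other and of the lengths. A uniform phase shift gives
\begin{equation}
A(x_j+y)=e^{i(\eta-\alpha_j)}f(y;\ell_j,\theta_j),\qquad 0<y<\ell_j,
\end{equation}
with a function $f$ that does not depend on $\eta$. Charge conjugation and the
mirror symmetry of one segment imply
\begin{equation}\label{fs}
f(y;\ell,-\theta)=f(y;\ell,\theta)^*,\qquad
f(\ell-y;\ell,\theta)=e^{i\theta}f(y;\ell,\theta)^* .
\end{equation}
Beyond the first segment, $e^{i\alpha_0}A(x)$ contains the independent factor
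$e^{i\theta_0}$, whose mean is zero. For $x>0$ we are left with
\begin{equation}\label{h0}
h(x)=e^{i\eta}h_0(x),\qquad
h_0(x)=\int_x^\infty ne^{-n\ell}d\ell\int_{-\pi}^\pi\frac{d\theta}{2\pi}\,
f(x;\ell,\theta),
\end{equation}
and $h_0$ is real by (\ref{fs}). The phase of the Fourier transform of the IA
(\ref{IA}) is therefore $\eta$, modulo $\pi$, at every $x>0$. No knowledge of
$f$ is needed to measure it.

To obtain the background, set $X=\int_0^\ell f\,e^{-iky}dy$ and
$s=\theta-k\ell$. Let $g(k)=\overline X$, the average being over $\ell$ and
$\theta$, so that $g=\int_0^\infty h_0e^{-ikx}dx$. With
$\zeta_j=e^{-i\alpha_j-ikx_j}$ we have
\[
\hat A=e^{i\eta}\sum_j\zeta_jX_j,\qquad
\zeta_{j+1}=\zeta_j\,e^{i(2\eta+s_j)},\qquad e^{is}X^*=X,
\]
the last identity following from (\ref{fs}). Since $\overline{e^{is}}=0$, only
adjacent segments interfere. Their cross term is
$e^{2i\eta}\,\overline X\;\overline{e^{is}X^*}=e^{2i\eta}g^2$. Thus
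$\overline{|\hat A|^2}/L=n[\,\overline{|X|^2}+2\,{\rm Re}(e^{2i\eta}g^2)]$.
Subtracting $nH^2$, with $H=2\,{\rm Re}(e^{i\eta}g)$, we obtain
\begin{equation}\label{strong}
I_\pm(k)=n\big[b_\pm\pm2c\,{\rm Re}(e^{i\eta}g)\big]^2
+nc^2\big[\,\overline{|X|^2}-2|g|^2\big].
\end{equation}
The last bracket does not depend on $\eta$. It is even in $k$, because
$(k,\theta)\to(-k,-\theta)$ changes $X$ into $X^*$. For strong pinning, the
one-impurity term carries the whole PA even when $Z$ is not an integer.

An explicit family connects the pinned CDW to the FO. Give the phase in
(\ref{phase}) a mass density $M$ and take $T=0$. In each segment the phase is
a linear interpolation plus standing waves, which is the usual description of
a bounded Luttinger liquid [12]. The zero-point variance of these waves is
\[
4\nu\sum_{p\ge1}\frac{e^{-\pi pd/\ell}}p\sin^2\frac{\pi py}\ell
\simeq2\nu\ln\Big(\frac{2\ell}{\pi d}\sin\frac{\pi y}\ell\Big),\qquad
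\nu=\frac1{4\pi\sqrt{MC}} .
\]
Absorbing $(d/2)^\nu$ in $c$ and letting $d\to0$, we get
$f=e^{i\theta y/\ell}[(\ell/\pi)\sin(\pi y/\ell)]^{-\nu}$. For $0\le\nu<1$,
Cauchy's beta integral and (\ref{h0}) then give
\begin{gather}
X=\frac{(2\pi)^\nu\,\Gamma(1-\nu)\,\ell^{1-\nu}e^{is/2}}
{\Gamma(1-\frac\nu2+\frac s{2\pi})\,\Gamma(1-\frac\nu2-\frac s{2\pi})},
\label{X}\\
h_0(x)=x^{-\nu}\int_x^\infty ne^{-n\ell}
\Big[\frac{\sin(\pi x/\ell)}{\pi x/\ell}\Big]^{1-\nu}d\ell .\label{hnu}
\end{gather}
Eqs.~(\ref{strong}) and (\ref{X}) give the complete elastic profile. The case
$\nu=0$ is the familiar classical strong pinning model [1,4,8], with a constant
amplitude and no FO. The limit $\nu\to1$ describes free electrons. There
$h_0=e^{-nx}/x$, which agrees up to normalization with the independent result
(\ref{metal}) at $t=0$ and $T=0$.

The integral in (\ref{hnu}) decreases from 1 to 0. For $0<\nu<1$, the
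transform of $x^{-\nu}$ times a function of bounded variation equal to 1 at
$0^+$ behaves as $\Gamma(1-\nu)(ik)^{\nu-1}$ at large $k$ [13]. For $\nu=0$
the same form follows from an integration by parts. Hence, for $Z=\pm1$,
\begin{equation}\label{wing}
H(k)\simeq2Z\,\Gamma(1-\nu)\cos(\pi\nu/2)\;k^{\nu-1}\qquad(k\gg n).
\end{equation}
A pinned CDW with phase jumps and no FO thus has a PA, which falls off as
$1/k$. A wave decaying as $1/|x|$ gives the plateau (\ref{plateau}) instead.
It is the wing of the PA, and not its mere presence, that identifies a FO.

These results can be tested on the V-doped bronze, within the one-band
description of refs.~[2,3]. The profiles should be folded about
$2k_F=0.748\,b^*$, and not about their maximum at $0.685\,b^*$. By
(\ref{inv}), the odd parts of all satellites should then coincide up to a
factor, and by (\ref{IA}) the IA should be a constant plus the same odd
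function. The sine transform of this function gives the mean wave around a V
atom, with no need to separate a CDW peak from a FO peak. In the absence of a
gap and at $T=0$, eq.~(\ref{metal}) puts the damping length between 13.5 and
27~\AA\ for $1/n=27$~\AA. The window $n,\Delta,T\ll|k|\ll k_F$ of the plateau
is narrow in this crystal, so the full form (\ref{main}) is more useful than
its asymptote. For tungsten, where $Z=0$, eq.~(\ref{sym}) forbids a PA. The
slight one reported in ref.~[2] requires a net phase shift or a term outside
our model, such as band curvature.

In conclusion, the one-impurity reading of the asymmetries remains exact at
finite concentration, for integer charges or strongly pinned chains, provided
that the bare FO is replaced by the mean wave $h(x)$. This wave can be
extracted from the data, and it is given by (\ref{main}) and (\ref{hnu}) with
no adjustable damping length. Eq.~(\ref{main}) keeps the gap rigid and so
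omits the elastic adjustment of the CDW, which (\ref{inv}) and (\ref{strong})
include. We have not calculated the background $B$ for partly transparent
impurities, nor treated the two bands of blue bronze separately, and no fit to
measured profiles has been attempted.

\vskip .2in \noindent\textbf{References} \vspace{0.3cm}

\noindent
1. S. Ravy, J.-P. Pouget and R. Com\`es, J. Phys. I (France) \textbf{2} (1992)
1173; S. Ravy and J.-P. Pouget, J. Phys. IV (France) \textbf{3} (1993) C2-109;
S. Brazovskii, J.-P. Pouget, S. Ravy and S. Rouzi\`ere, Phys. Rev. B
\textbf{55} (1997) 3426.\newline
2. S. Rouzi\`ere, S. Ravy, S. Brazovskii and J.-P. Pouget, J. Phys. IV
(France) \textbf{9} (1999) Pr10-23; cond-mat/9911097.\newline
3. S. Rouzi\`ere, S. Ravy, J.-P. Pouget and S. Brazovskii, Phys. Rev. B
\textbf{62} (2000) R16231; cond-mat/0001189.\newline
4. S. Ravy, S. Rouzi\`ere, J.-P. Pouget, S. Brazovskii \textit{et al.}, Phys.
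Rev. B \textbf{74} (2006) 174102.\newline
5. I. T\"utt\H{o} and A. Zawadowski, Phys. Rev. B \textbf{32} (1985)
2449.\newline
6. A. Rosso and T. Giamarchi, Phys. Rev. B \textbf{68} (2003) 140201;
\textbf{70} (2004) 224204.\newline
7. K. Mallayya \textit{et al.}, Nature Phys. \textbf{20} (2024) 822;
arXiv:2207.14795.\newline
8. H. Fukuyama and P. A. Lee, Phys. Rev. B \textbf{17} (1978) 535; A. Glatz
and T. Nattermann, Phys. Rev. B \textbf{69} (2004) 115118.\newline
9. J. Friedel, Phil. Mag. \textbf{43} (1952) 153.\newline
10. V. L. Berezinskii, Sov. Phys. JETP \textbf{38} (1974) 620; A. A. Abrikosov
and E. A. Dorotheyev, J. Low Temp. Phys. \textbf{46} (1982) 53; for a review
see L. Bartosch, cond-mat/0102160.\newline
11. M. V. Berry and S. Klein, Eur. J. Phys. \textbf{18} (1997) 222.\newline
12. M. Fabrizio and A. O. Gogolin, Phys. Rev. B \textbf{51} (1995) 17827;
R. Egger and H. Grabert, Phys. Rev. Lett. \textbf{75} (1995) 3505.\newline
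13. E. C. Titchmarsh, \textit{Introduction to the Theory of Fourier Integrals}
(Oxford, 1948), Theorem 126.

\end{document}
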